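\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}
\newcommand{\sd}{\mathbin{\smallsetminus}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\seq}[1]{\langle#1\rangle}
\newcommand{\bck}[1]{[\![#1]\!]}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\card}{card}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
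\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Split Cevian lattices and spectra over uncountable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A distributive lattice with zero has the \emph{reduction property} if every join $x\vee y$ can be written as $x'\vee y'$ with $x'\leq x$, $y'\leq y$, and $x'\wedge y'=0$.
We prove that a countable distributive lattice with zero is the lattice of principal ideals of a real vector lattice iff it has the reduction property.
In the bounded case, the same condition describes the real spectra of algebras over any given uncountable formally real field.
This solves the spectrum problems for Riesz spaces and for real algebras in the second countable case.
If the Continuum Hypothesis fails, then the first result extends to lattices of cardinality~$\aleph_1$ with countably based differences. It does not extend to~$\aleph_2$.

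We also obtain characterizations, in terms of Cevian operations, that are not confined to small cardinalities.
One binary operation, which we call a \emph{split Cevian deviation}, characterizes the spectral subspaces of $\ell$-spectra and of real spectra over any uncountable field larger than the lattice.
It also characterizes the spectral subspaces of $p$-adic spectra, in every cardinality.
Over Laurent series fields larger than the lattice, a graded version of that operation characterizes the $\ell$-spectra themselves.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let~$E$ be a vector lattice over a totally ordered field~$\kk$.
Its space of prime ideals, or \emph{$\ell$-spectrum}, is the Stone dual of the distributive lattice~$\Idc E$ of all principal ideals of~$E$.
The \emph{spectrum problem} asks which lattices have the form~$\Idc E$.
For $\kk=\QQ$ this is the spectrum problem for Abelian $\ell$-groups, whose unital form is Mundici's MV-spectrum problem \cite[Problem~2]{Mund}.
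For $\kk=\RR$ it is the spectrum problem for Riesz spaces.
There is a parallel question about the lattice~$\Phi(A)$ of all compact open subsets of the real spectrum~$\Sper A$ of a commutative unital $\kk$-algebra~$A$.
In both settings, homomorphic images of the lattice correspond to spectral subspaces of the spectrum.

The known obstructions are conveniently stated in the language of deviations, for which we follow Plo\v{s}\v{c}ica and Wehrung~\cite{MonCev}.
Only the adjective ``split'' is new.

\begin{definition}\label{D:Dev}
Let~$D$ be a distributive lattice with zero.
A \emph{deviation} on~$D$ is a binary operation~$\sd$ satisfying the identities $x\leq y\vee(x\sd y)$ and $(x\sd y)\wedge(y\sd x)=0$.
It is
\begin{itemize}
\item \emph{Cevian} if it satisfies the identity $x\sd z\leq(x\sd y)\vee(y\sd z)$;
\item \emph{split} if each $x\sd y$ lies below~$x$ and has a complement in $[0,x\vee y]$.
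\end{itemize}
The lattice~$D$
\begin{itemize}
\item is \emph{completely normal} if it has a deviation;
\item has the \emph{reduction property} if for all $x,y\in D$ there are $x'\leq x$ and $y'\leq y$ with $x'\vee y'=x\vee y$ and $x'\wedge y'=0$;
\item has \emph{countably based differences} if each set $x\ominus y=\setm{c\in D}{x\leq y\vee c}$ has a countable coinitial subset.
\end{itemize}
\end{definition}

For countable scalars, much is known.
Every countable completely normal lattice is some~$\Idc E$ and, if bounded, some~$\Phi(A)$ (cf. Wehrung \cite{MV1,RAlg}).
In cardinality~$\aleph_1$, every completely normal lattice is a homomorphic image of some~$\Idc E$, and it is isomorphic to some~$\Idc E$ iff it has countably based differences (cf. Plo\v{s}\v{c}ica and Wehrung \cite{MV2,MV3}).
Past that point the results are mostly negative.
Every~$\Idc E$ has a Cevian deviation, whereas some completely normal lattices with~$\aleph_2$ elements have none~\cite{Ceva}.
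A Cevian deviation together with countably based differences is still not enough (cf. Plo\v{s}\v{c}ica~\cite{Plo}), and no class of $\mathcal{L}_{\infty\lambda}$ sentences describes the lattices attached to Abelian $\ell$-groups~\cite{NonElt}.
Sufficient conditions valid in all cardinalities can be found in \cite{CGL,IMM}.
The paper~\cite{MonCev} studies a further strengthening, monotonicity, and establishes it for free vector lattices, again over countable scalars.

The representation theorems above fail over the reals.
Indeed, Wehrung~\cite{RAlg} found a countable completely normal lattice that is a homomorphic image of no~$\Idc E$ and of no~$\Phi(A)$ over any uncountable field.
To our knowledge, no description of the lattices that do occur was available, even in the countable case.
We provide one: \emph{a countable distributive lattice with zero is the lattice of principal ideals of a real vector lattice iff it has the reduction property} (cf. Corollary~\ref{C:Riesz}).
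Further, \emph{for every uncountable formally real field~$\kk$, a countable bounded distributive lattice has the form~$\Phi(A)$, for a $\kk$-algebra~$A$, iff it has the reduction property} (cf. Theorem~\ref{T:Real}).
Topologically, the condition says that every finite open cover of a compact open set can be refined to a partition into open sets.
It puts no bound on the Krull dimension.
For example, it holds in the lattice of all computably enumerable sets.

Our method also shows that, once scalars are plentiful, Cevian operations are sufficient as well as necessary.
Suppose that~$\kk$ is uncountable and $\card D<\card\kk$.
Then \emph{$D$ is a homomorphic image of some~$\Idc E$ \textup{(}or, in the bounded case, of some~$\Phi(A)$\textup{)} over~$\kk$ iff it has a split Cevian deviation} (cf. Theorems~\ref{T:VL} and~\ref{T:Real}).
If~$\kk$ is a Laurent series field, then the lattices~$\Idc E$ themselves are characterized by a sequence of Cevian operations (viz. Theorem~\ref{T:VL}(3)).
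For $p$-adic spectra no comparison of cardinalities is needed: \emph{their spectral subspaces are exactly the spectral spaces whose lattice has a split Cevian deviation} (cf. Theorem~\ref{T:padic}).
When $\card D\geq\card\kk$ our conditions remain sufficient, but they are no longer necessary (cf. Remark~\ref{R:CH}).
In particular, we do not characterize the spectra of Riesz spaces of weight continuum.

Our main tool, the graded deviation, is introduced in Section~\ref{S:Graded}.
Section~\ref{S:Nec} extracts graded deviations from representations, and Section~\ref{S:Constr} constructs them from the reduction property.
Sections~\ref{S:VL} and~\ref{S:Real} turn them into vector lattices and algebras, respectively.
Section~\ref{S:CX} shows that the bound~$\aleph_1$ in Section~\ref{S:Constr} is optimal.

\begin{notation}
Throughout, $D$ is a nontrivial distributive lattice with zero, and~$\Spec D$ is the set of its prime filters.
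We identify each $x\in D$ with $\setm{P\in\Spec D}{x\in P}$.
The elements of~$D$ are then exactly the compact open subsets of~$\Spec D$.
Together with their complements they generate the \emph{patch topology}, in which each of them is compact and Hausdorff.
Consequently,
\begin{equation}\label{Eq:patch}
\text{every open, patch-closed subset of an element of }D\text{ belongs to }D.
\end{equation}
We write~$\seq f$ for the ideal generated by an element~$f$ of a vector lattice.
Algebras are commutative and unital, and finite sets count as countable.
Borrowing a word from valuation theory, we call a totally ordered field \emph{microbial} if it has an element $s>1$ whose powers are cofinal.
Examples are all Archimedean fields, and all fields $\kk_0(t)$ and $\kk_0((t))$ where~$t$ is positive and infinitesimal over a totally ordered field~$\kk_0$.
\end{notation}

\section{Graded deviations}\label{S:Graded}

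In the following definition, $x\sd_ny$ should be thought of as the set where a function with support~$x$ exceeds~$s^n$ times a function with support~$y$.

\begin{definition}\label{D:Graded}
A \emph{graded deviation} on a subset~$B$ of~$D$ is a family of elements $x\sd_ny$ of~$D$, for $x,y\in B$ and $n\in\ZZ$, satisfying the following rules:
\begin{enumerate}[\upshape (G1)]
\item $x\sd_ny\leq x\leq y\vee(x\sd_ny)$;
\item $x\sd_{m+n}z\leq(x\sd_my)\vee(y\sd_nz)$;
\item $(x\sd_ny)\wedge(y\sd_{-n}x)=0$;
\item $x\sd_{-1}x=x$.
\end{enumerate}
It is
\begin{itemize}
\item \emph{split} if each $x\sd_ny$ has a complement in $[0,x\vee y]$;
\item \emph{discrete} if $(x\sd_ny)\wedge(y\sd_{-n-1}x)=0$ for all $x$, $y$, $n$;
\item \emph{proper} if for all $x,y\in B$ and all $c\in x\ominus y$ there is~$n$ with $x\sd_ny\leq c$.
\end{itemize}
\end{definition}

For $\xi=(x,m)$ and $\eta=(y,n)$ in $B\times\ZZ$, we set $|\xi|=x$, $\xi+j=(x,m+j)$, and $\bck{\xi>\eta}=x\sd_{n-m}y$.
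For $P\in\Spec D$, we let $\xi\leq_P\eta$ hold if $\bck{\xi>\eta}\notin P$.
This relation is invariant under the shift $\xi\mapsto\xi+1$.
Since prime filters separate the elements of~$D$, the axioms translate as follows.

\begin{lemma}\label{L:Pointwise}
A family of elements $x\sd_ny$ is a graded deviation iff the following statements hold for every $P\in\Spec D$:
\begin{enumerater}
\item $\leq_P$ is a total preordering of $B\times\ZZ$;
\item if $|\xi|\notin P$, then $\xi\leq_P\eta$ for all~$\eta$, and $\xi<_P\eta$ whenever $|\eta|\in P$;
\item if $|\xi|\in P$, then $\xi<_P\xi+1$.
\end{enumerater}
It is discrete iff, in addition, $\xi<_P\eta$ always implies $\xi+1\leq_P\eta$.
\end{lemma}

In particular, $x\sd_ny$ decreases as~$n$ grows.
We denote by~$\equiv_P$ the equivalence associated with~$\leq_P$.
For $x,y\in B\cap P$, we let $x\preceq_Py$ hold if $(x,0)\leq_P(y,n)$ for some~$n$.
This is a total preordering; we denote its equivalence by~$\approx_P$ and its strict part by~$\prec_P$.

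Suppose that the graded deviation is discrete.
If $x\approx_Py$, then the least~$n$ such that $(x,0)\leq_P(y,n)$ satisfies $(x,0)\equiv_P(y,n)$; we denote it by $\nu_P(x,y)$.
Hence, modulo~$\equiv_P$, the set $(B\cap P)\times\ZZ$ is an ordered sum of copies of~$\ZZ$, one for each $\approx_P$-class.
In the discrete case we also set $\bck{\xi\geq\eta}=\bck{\xi>\eta-1}$.
This element belongs to~$P$ iff $|\xi|\in P$ and $\eta\leq_P\xi$.

\begin{proposition}\label{P:Basic}\hfill
\begin{enumerater}
\item $D$ has a split deviation iff it has the reduction property.
\item $D$ has a split Cevian deviation iff it has a discrete graded deviation iff it has a split graded deviation.
\item If~$D$ has a proper graded deviation, then it has countably based differences.
\item If~$D$ has a split Cevian deviation, then so does every homomorphic image of~$D$.
\end{enumerater}
\end{proposition}

\begin{proof}
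\emph{Ad}~(1).
If~$\sd$ is a split deviation, then the complement of $x\sd y$ in $[0,x\vee y]$ lies below $y\vee(x\sd y)$, thus below~$y$.
Conversely, choose a reduction $(x',y')$ for each two-element set $\set{x,y}$, and set $x\sd y=x'$, $y\sd x=y'$, and $x\sd x=0$.

\emph{Ad}~(2).
For any graded deviation, Lemma~\ref{L:Pointwise} yields $(x\sd_ny)\vee(y\sd_{-n-1}x)=x\vee y$.
Hence discrete implies split, which in turn implies that~$\sd_0$ is a split Cevian deviation.
Now let~$\sd$ be a split Cevian deviation.
Set $x\sd_ny=x\sd y$ for $n\geq0$.
For $n<0$, let $x\sd_ny$ be the complement of $y\sd x$ in $[0,x\vee y]$.
For each~$P$, the condition $x\sd y\notin P$ defines a total preordering of~$D$, and the restriction of~$\leq_P$ to $P\times\ZZ$ is its lexicographical product with~$\ZZ$.
All remaining pairs lie at the bottom, so Lemma~\ref{L:Pointwise} applies.

Item~(3) is trivial.
For~(4), choose one preimage of each element and take the images of the deviations between those preimages.
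\end{proof}

\section{Large fields produce split deviations}\label{S:Nec}

The counting argument below elaborates on the observation, made in~\cite{RAlg}, that an uncountable field has too many scalars for a countable lattice.

\begin{proposition}\label{P:Nec}
Let~$\kk$ be an uncountable field such that $\card D<\card\kk$.
\begin{enumerater}
\item Suppose that~$D$ is a homomorphic image of either~$\Phi(A)$, for a $\kk$-algebra~$A$, or~$\Idc E$, for a vector lattice~$E$ over~$\kk$ with respect to some total ordering of~$\kk$.
Then~$D$ has a split Cevian deviation.
\item If~$\kk$ is totally ordered and microbial, and $D\cong\Idc E$ for a $\kk$-vector lattice~$E$, then~$D$ has a proper split graded deviation.
\end{enumerater}
\end{proposition}

\begin{proof}
Denote by~$h$ the given homomorphism onto~$D$.
For $P\in\Spec D$, the prime filter $h^{-1}P$ is a point of the spectrum of~$E$ or~$A$.
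We can thus evaluate the elements of~$E$ or~$A$ at~$P$, in a totally ordered quotient of~$E$ or in an ordered residue field of~$A$.

Let $x\in D$.
In the case of~$E$, pick $f_x\in E^+$ with $h\seq{f_x}=x$.
In the case of~$A$, write a preimage of~$x$ as $\bigcup_i\bigcap_j\set{a_{ij}>0}$ and set $f_x=\max_i\min_j\max(a_{ij},0)$.
In both cases, $f_x(P)$ is positive if $x\in P$ and zero otherwise.
Moreover, for all nonzero squares $a,b\in\kk$, the set
\[
\set{af_x>bf_y}=\setm{P\in\Spec D}{af_x(P)>bf_y(P)}
\]
belongs to~$D$.
Indeed, it is either $h\seq{(af_x-bf_y)^+}$ or the image under~$h$ of a finite union of finite intersections of sets $\set{c>0}$ with $c\in A$.

Fix~$x$, $y$, and~$b$.
As~$a$ varies, the sets
\[
T_a=\setm{P\in\Spec D}{x\vee y\in P\text{ and }af_x(P)=bf_y(P)}
\]
are pairwise disjoint.
Each of them is the difference of $x\vee y$ and an element of~$D$.
Therefore, $T_a$ is nonempty for at most $\card D$ values of~$a$.

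Set $s=4$ in case~(1).
In case~(2), let $s>1$ be a square with cofinal powers.
There are $\card\kk$ squares in~$\kk$, and $\card D+\aleph_0<\card\kk$.
Hence, proceeding along a well-ordering of~$D$, we can multiply each~$f_x$ by a nonzero square in such a way that
\[
f_x(P)\neq s^nf_y(P)\quad\text{whenever }x\neq y,\ x\vee y\in P,\text{ and }n\in\ZZ.
\]
The elements $x\sd_ny=\set{f_x>s^nf_y}$ form a graded deviation.
For $x\neq y$, the complement of $x\sd_ny$ in $[0,x\vee y]$ is $y\sd_{-n}x$.
Since $x\sd_nx\in\set{0,x}$, the graded deviation is split, and~(1) follows.

In case~(2), $x\leq y\vee c$ implies that $f_x\leq s^n(f_y+f_c)$ for some~$n$.
Then $(f_x-s^nf_y)^+\leq s^nf_c$, so $x\sd_ny\leq c$.
\end{proof}

\section{Constructing graded deviations from the reduction property}\label{S:Constr}

As in \cite{Plo,MV2,MV3}, we reach~$\aleph_1$ by extending countable partial solutions, each extension being obtained from finite approximations.
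Here the object to be approximated is a cut in the chains~$\leq_P$.

\begin{lemma}\label{L:Ext}
Let~$D$ have the reduction property, let~$B$ be a countable subset of~$D$, and let $z\in D\setminus B$.
Then every discrete graded deviation on~$B$ extends to a discrete graded deviation on $B\cup\set{z}$.
If~$D$ has countably based differences and the given graded deviation is proper, then the extension can be chosen proper.
\end{lemma}

\begin{proof}
A \emph{cut} on a subset~$F$ of $B\times\ZZ$ is a family of elements $L_\xi,R_\xi\in D$, for $\xi\in F$, such that
\[
L_\xi\leq z,\quad R_\xi\leq|\xi|,\quad L_\xi\vee R_\xi=z\vee|\xi|,\quad
L_\xi\wedge R_\eta\leq\bck{\eta>\xi}\qquad(\xi,\eta\in F).
\]
In particular, $L_\xi\wedge R_\xi=0$.
The intended meanings of~$L_\xi$ and~$R_\xi$ are ``$z\geq\xi$'' and ``$z<\xi$''.
Given a cut on a finite set~$F$ and a pair $\zeta\notin F$, we set
\[
L'=z\wedge\bigwedge_{\xi\in F}\bigl(L_\xi\vee\bck{\xi>\zeta}\bigr),\qquad
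R'=|\zeta|\wedge\bigwedge_{\xi\in F}\bigl(R_\xi\vee\bck{\zeta>\xi}\bigr).
\]
Any disjoint elements $L_\zeta\leq L'$ and $R_\zeta\leq R'$ with join $z\vee|\zeta|$ extend the cut to $F\cup\set{\zeta}$.
Indeed, $L'\wedge R_\xi\leq\bck{\xi>\zeta}$ and $L_\xi\wedge R'\leq\bck{\zeta>\xi}$ for all $\xi\in F$.

\begin{claim}\label{Cl:1}
$L'\vee R'=z\vee|\zeta|$. Hence, by the reduction property, the cut extends to $F\cup\set{\zeta}$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose that a prime filter~$P$ contains $z\vee|\zeta|$ but neither~$L'$ nor~$R'$.

If $z\in P$, then there is $\xi\in F$ with $L_\xi\notin P$ and $\xi\leq_P\zeta$.
Then $R_\xi\in P$, so $|\xi|\in P$, and so $|\zeta|\in P$.

If $|\zeta|\in P$, then there is $\eta\in F$ with $R_\eta\notin P$ and $\zeta\leq_P\eta$.
Then $|\eta|\in P$, so $L_\eta\in P$, and so $z\in P$.

Therefore both cases occur, and $\xi\leq_P\eta$.
However, $L_\eta\wedge R_\xi\in P$ yields $\eta<_P\xi$, a contradiction.
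\end{proof}

\begin{claim}\label{Cl:2}
Suppose that the graded deviation on~$B$ is proper. Let $x\in B$ and $c\in D$.
\begin{enumerater}
\item If $z\leq x\vee c$, then the cut extends to some $\zeta=(x,n)$ with $L_\zeta\leq c$.
\item If $x\leq z\vee c$, then the cut extends to some $\zeta=(x,n)$ with $R_\zeta\leq c$.
\end{enumerater}
\end{claim}

\begin{proof}[Proof of Claim]
\emph{Ad}~(1).
Every $\xi\in F$ satisfies $|\xi|\leq z\vee R_\xi\leq x\vee R_\xi\vee c$.
By properness, for all large enough~$n$, the pair $\zeta=(x,n)$ lies outside~$F$ and satisfies
\[
\bck{\xi\geq\zeta}\leq R_\xi\vee c\quad\text{for all }\xi\in F.
\]
Let~$P$ contain $z\vee x$ but not~$c$.
Then $x\in P$.
For each $\xi\in F$, either $R_\xi\in P$ or $\bck{\xi\geq\zeta}\notin P$, and in the latter case $\xi<_P\zeta$.
Thus $R'\in P$.
Together with Claim~\ref{Cl:1}, this gives $(L'\wedge c)\vee R'=z\vee x$.
Now apply the reduction property to $L'\wedge c$ and~$R'$.

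\emph{Ad}~(2).
Every $\xi\in F$ satisfies $x\leq z\vee c\leq|\xi|\vee L_\xi\vee c$.
For all large enough~$-n$, the pair $\zeta=(x,n)$ lies outside~$F$ and satisfies $\bck{\zeta\geq\xi}\leq L_\xi\vee c$ for all $\xi\in F$.
Let~$P$ contain $z\vee x$ but not~$c$; so $z\in P$.
If $L_\xi\notin P$, then $|\xi|\in P$ and $\bck{\zeta\geq\xi}\notin P$, whence $\zeta<_P\xi$.
Thus $L'\in P$.
Therefore $L'\vee(R'\wedge c)=z\vee x$, and we conclude as above.
\end{proof}

Starting from the empty cut and applying Claim~\ref{Cl:1} countably many times, we obtain a cut on $B\times\ZZ$.
In the proper case we interleave applications of Claim~\ref{Cl:2}, for all $x\in B$ and all~$c$ in countable coinitial subsets of $z\ominus x$ and of $x\ominus z$.
We then set
\[
z\sd_nx=L_{(x,n+1)},\qquad x\sd_nz=R_{(x,-n)}\qquad(x\in B),
\]
and we let $z\sd_nz$ be~$z$ for $n<0$ and~$0$ for $n\geq0$.

It remains to verify the conditions of Lemma~\ref{L:Pointwise} at each prime filter~$P$.
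If $z\notin P$, then no~$L_\xi$ belongs to~$P$, and $R_\xi\in P$ iff $|\xi|\in P$.
So the pairs $(z,n)$ are simply placed at the bottom.

Let $z\in P$.
Then $L_\xi\in P$ whenever $|\xi|\notin P$.
Moreover, by the last axiom of cuts,
\[
I=\setm{\xi\in(B\cap P)\times\ZZ}{L_\xi\in P}
\]
is a lower subset for~$\leq_P$.
Recall that $(B\cap P)\times\ZZ$ is, modulo~$\equiv_P$, an ordered sum of copies of~$\ZZ$.
If~$I$ has a largest element~$\xi_0$, declare each $(z,n)$ equivalent to $\xi_0+n$.
Otherwise~$I$ is a union of whole copies of~$\ZZ$, and we insert $\set{z}\times\ZZ$ as a new copy just above~$I$.
In both cases we get a shift-invariant, discrete total preordering in which $\xi\leq(z,0)$ iff $L_\xi\in P$.
It is therefore the relation~$\leq_P$ defined by the extended family.

In the proper case, properness of the extension is ensured by Claim~\ref{Cl:2}.
\end{proof}

Enumerating~$D$ in type at most~$\omega_1$ and taking unions at limit stages, we obtain the following.

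\begin{theorem}\label{T:Constr}
Every distributive lattice with zero, with the reduction property and at most~$\aleph_1$ elements, has a discrete graded deviation.
If it has countably based differences, then it has a proper discrete graded deviation.
\end{theorem}

\section{From graded deviations to vector lattices}\label{S:VL}

Until Theorem~\ref{T:VL}, $\kk$ is a microbial field and $s>1$ is an element with cofinal powers.
No cardinality assumption is made.

\begin{lemma}\label{L:Rep}
For each $P\in\Spec D$, let~$V_P$ be a totally ordered $\kk$-vector space, with elements $e_x(P)$, for $x\in D$, that are positive if $x\in P$ and zero otherwise.
Let~$E$ be the vector sublattice of $\prod_PV_P$ generated by the~$e_x$.
Assume that
\begin{enumerate}[\upshape (V1)]
\item $\set{v>0}$ belongs to~$D$ for every linear combination~$v$ of the~$e_x$.
\end{enumerate}
Then $\seq f\mapsto\set{f\neq0}$ is a surjective $0$-lattice homomorphism from~$\Idc E$ onto~$D$.
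It is an isomorphism if, in addition,
\begin{enumerate}[\upshape (V1)]
\setcounter{enumi}{1}
\item every positive element of~$V_P$ lies between two positive multiples of some $e_x(P)$;
\item $D$ has a proper graded deviation for which $(x,0)\leq_P(y,n)$ always implies $e_x(P)\leq s^{n+1}e_y(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $f\in E$ is a finite join of finite meets of linear combinations of the~$e_x$, so $\set{f>0}\in D$.
Since $\set{e_x\neq0}=x$, the first statement follows.
Observe also that if $Q\subseteq P$, then $f(P)\leq0$ implies $f(Q)\leq0$.

Now assume (V2) and~(V3).
Let $f\in E^+$ and set $a=\set{f>0}$.
It suffices to prove that $\seq f=\seq{e_a}$.

Let~$P$ contain~$a$, and pick~$x$ such that $f(P)$ lies between two positive multiples of $e_x(P)$.
The same inequalities hold at every prime filter $Q\subseteq P$, so $x\in Q$ iff $a\in Q$.
By the Prime Ideal Theorem, there is $c\notin P$ with $x\leq a\vee c$ and $a\leq x\vee c$.
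By properness, $(x,0)\leq_P(a,n)$ and $(a,0)\leq_P(x,n)$ for all large enough~$n$.
By~(V3), $f(P)$ lies between two positive multiples of $e_a(P)$.
On the other hand, $f(P)=e_a(P)=0$ if $a\notin P$.

Hence no prime filter contains all terms of the decreasing sequence
\[
d_n=\set{f>s^ne_a}\vee\set{e_a>s^nf}\qquad(n<\omega)
\]
of elements of~$D$.
Therefore $d_n=0$ for some~$n$, and so $\seq f=\seq{e_a}$.
\end{proof}

Discreteness is used through the following lemma, which says that finite ratios are locally constant.

\begin{lemma}\label{L:Local}
Let~$D$ carry a discrete graded deviation.
Let $P\in\Spec D$, let~$F$ be a finite subset of~$D$ meeting~$P$, and let $N<\omega$.
Then there is $d\in P$ such that every prime filter~$Q$ containing~$d$ contains $F\cap P$ and satisfies the following, for all $x\in F\cap P$ and $y\in F$:
\begin{enumerater}
\item if $y\in P$ and $y\approx_Px$, then $y\approx_Qx$ and $\nu_Q(x,y)=\nu_P(x,y)$;
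\item if $y\notin P$ or $y\prec_Px$, then $(y,N)<_Q(x,0)$.
\end{enumerater}
\end{lemma}

\begin{proof}
For each pair as in~(1), with $\nu=\nu_P(x,y)$, take the elements $\bck{(x,0)\geq(y,\nu)}$ and $\bck{(y,\nu)\geq(x,0)}$.
For each pair as in~(2), take $\bck{(x,0)>(y,N)}$.
All of these belong to~$P$; let~$d$ be their meet.
\end{proof}

\begin{proposition}\label{P:Discrete}
If~$D$ has a discrete graded deviation, then it is a homomorphic image of~$\Idc E$ for some $\kk$-vector lattice~$E$.
If the graded deviation is also proper, then we can take $D\cong\Idc E$.
\end{proposition}

\begin{proof}
Let~$V_P$ have one basis vector~$b_C$ for each $\approx_P$-class~$C$ of~$P$.
Order it lexicographically: the sign of a vector is that of its coefficient at the largest class involved.
Pick $x_C\in C$, and set $e_x(P)=s^{\nu_P(x,x_C)}b_C$ for $x\in C$.
For $x\notin P$, set $e_x(P)=0$.
Then
\[
(x,m)\leq_P(y,n)\quad\text{iff}\quad s^me_x(P)\leq s^ne_y(P).
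\]
Thus (V2) holds, and so does~(V3) in the proper case.

We verify~(V1).
Let $v=\sum_{y\in F}\lambda_ye_y$ with~$F$ finite.
If~$P$ misses~$F$, then~$v$ vanishes on a patch neighborhood of~$P$.
Suppose that~$P$ meets~$F$.
For each class~$C$ meeting~$F$, pick $y_C\in C\cap F$ and set
\[
\mu_C=\sum_{y\in C\cap F}\lambda_ys^{\nu_P(y,y_C)}.
\]
Choose~$N$ so that $s^{-N}\sum_{y\in F}|\lambda_y|<|\mu_C|$ whenever $\mu_C\neq0$.
Let~$d$ be given by Lemma~\ref{L:Local} and let~$Q$ contain~$d$.
By Lemma~\ref{L:Local}(1), the terms indexed by $C\cap F$ add up at~$Q$ to $\mu_Ce_{y_C}(Q)$.

If $v(P)\neq0$, let~$C$ be the largest class with $\mu_C\neq0$.
The larger classes contribute~$0$ to~$v(Q)$.
By Lemma~\ref{L:Local}(2), the smaller classes and the elements of $F\setminus P$ together contribute less than $|\mu_C|e_{y_C}(Q)$ in absolute value.
So~$v(Q)$ has the same sign as~$v(P)$.

If $v(P)=0$, then all~$\mu_C$ vanish, so $v(Q)=0$ provided that $Q\cap F=P\cap F$.

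We have proved that $\set{v>0}$ and $\set{v<0}$ are open, and that $\set{v=0}$ is patch-open.
Since $\set{v>0}$ is contained in~$\bigvee F$, it belongs to~$D$ by~\eqref{Eq:patch}.
\end{proof}

Over a Laurent series field, discreteness can be weakened to splitting.

\begin{proposition}\label{P:Laurent}
Let $\kk=\kk_0((t))$, with~$t$ positive and infinitesimal over the totally ordered field~$\kk_0$.
If~$D$ has a proper split graded deviation, then $D\cong\Idc E$ for some $\kk$-vector lattice~$E$.
\end{proposition}

\begin{proof}
Set $s=t^{-1}$ and fix a strict total ordering~$\lhd$ of~$D$.
For $\xi,\eta\in P\times\ZZ$, let $\xi\sqsubset_P\eta$ hold if either $\xi<_P\eta$, or $\xi\equiv_P\eta$ and $|\xi|\lhd|\eta|$.
This is a shift-invariant strict total ordering.

Let~$V_P$ be the $\kk$-vector space with basis $(e_x(P)\mid x\in P)$, and set $e_x(P)=0$ for $x\notin P$.
Every nonzero vector expands formally as $\sum c_{x,n}s^ne_x(P)$ with $c_{x,n}\in\kk_0$, where finitely many~$x$ occur and~$n$ is bounded above.
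There is thus a $\sqsubset_P$-largest pair $(x,n)$ with $c_{x,n}\neq0$.
Declare the vector positive if that coefficient is positive.
This makes~$V_P$ a totally ordered $\kk$-vector space.
A positive vector with leading pair $(x,n)$ lies between $s^{n-1}e_x(P)$ and $s^{n+1}e_x(P)$, so~(V2) holds.
Condition~(V3) holds as well, because $(x,0)\leq_P(y,n)$ implies $(x,0)\sqsubset_P(y,n+1)$ for $x,y\in P$.

For $|\xi|\neq|\eta|$, define $b(\xi,\eta)\in D$ as $\bck{\xi>\eta}$ if $|\xi|\lhd|\eta|$, and as the complement of $\bck{\eta>\xi}$ in $[0,|\xi|\vee|\eta|]$ otherwise.
Then $b(\xi,\eta)\in P$ iff $|\xi|\in P$ and either $|\eta|\notin P$ or $\eta\sqsubset_P\xi$.
Let $v=\sum_{x\in F}\lambda_xe_x$ with all $\lambda_x\neq0$, and set $\xi_x=(x,n_x)$ where~$n_x$ is the degree of~$\lambda_x$ in~$s$.
Then
\[
\set{v>0}=\bigvee_{x\in F,\ \lambda_x>0}\Bigl(x\wedge\bigwedge_{y\in F\setminus\set{x}}b(\xi_x,\xi_y)\Bigr)
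\]
belongs to~$D$. Now apply Lemma~\ref{L:Rep}.
\end{proof}

\begin{theorem}\label{T:VL}
Let~$\kk$ be an uncountable totally ordered field and let~$D$ be a distributive lattice with zero such that $\card D<\card\kk$.
\begin{enumerater}
\item $D$ is a homomorphic image of~$\Idc E$, for some $\kk$-vector lattice~$E$, iff it has a split Cevian deviation.
If $\card D\leq\aleph_1$, this is equivalent to the reduction property.
\item Suppose that~$\kk$ is microbial and $\card D\leq\aleph_1$.
Then $D\cong\Idc E$, for some $\kk$-vector lattice~$E$, iff~$D$ has the reduction property and countably based differences.
\item Suppose that $\kk=\kk_0((t))$ as in Proposition~\textup{\ref{P:Laurent}}.
Then $D\cong\Idc E$, for some $\kk$-vector lattice~$E$, iff~$D$ has a proper split graded deviation.
\end{enumerater}
In all three items, the ``if'' direction holds regardless of the cardinality of~$\kk$.
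\end{theorem}

\begin{proof}
The ``only if'' directions follow from Propositions~\ref{P:Nec} and~\ref{P:Basic}.

Let~$D$ have a split Cevian deviation, thus a discrete graded deviation.
Apply Proposition~\ref{P:Discrete} over the microbial field~$\kk(t)$, and view the resulting~$E$ as a $\kk$-vector lattice.
The assignment $\seq f\mapsto\set{f\neq0}$ is still a surjective homomorphism onto~$D$.
Together with Theorem~\ref{T:Constr}, this proves~(1).
For~(2), combine Theorem~\ref{T:Constr} and Proposition~\ref{P:Discrete}.
For~(3), use Proposition~\ref{P:Laurent}.
\end{proof}

Countable lattices trivially have countably based differences, so we get the following.

\begin{corollary}\label{C:Riesz}
The following are equivalent, for any countable distributive lattice~$D$ with zero:
\begin{enumerater}
\item $D\cong\Idc E$ for some real vector lattice~$E$;
\item $D$ is a homomorphic image of~$\Idc E$ for some real vector lattice~$E$;
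\item $D$ has the reduction property.
\end{enumerater}
\end{corollary}

Real vector lattices with countably many prime ideals were recently considered by Mart\'{\i}nez-Fern\'andez and Tradacete~\cite{MFT}.
We can now tell what their spectra are.

\begin{corollary}\label{C:CountSpec}
If~$\Spec D$ is countable, then $D\cong\Idc E$ for some real vector lattice~$E$ iff~$D$ is completely normal.
\end{corollary}

\begin{proof}
Every countable compact Hausdorff space is metrizable and zero-dimensional, and so has countably many clopen sets.
Applying this to the patch topology, we see that~$D$ is countable.

Let~$D$ be completely normal and let $a=x\vee y$.
Then~$a$ is a normal spectral space.
Thus its set~$M$ of closed points is compact Hausdorff, and the map $r\colon a\to M$ sending each point to its closed specialization is continuous (cf. \cite[Ch.~8]{DST}).
Being countable, $M$ can be partitioned into clopen sets $M_1\subseteq x$ and $M_2\subseteq y$.
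Their preimages under~$r$ form a reduction of $(x,y)$.
Now apply Corollary~\ref{C:Riesz}.
The converse is trivial.
\end{proof}

\begin{remark}\label{R:CH}
The assumption $\card D<\card\kk$ cannot be dropped.
Let~$E$ be the free real vector lattice on two generators.
Then~$\Idc E$ is the lattice of all finite unions of open angular sectors of $\RR^2\setminus\set{0}$.
It has cardinality~$2^{\aleph_0}$, and it fails the reduction property because $\RR^2\setminus\set{0}$ is connected.
Hence the statement ``a lattice with~$\aleph_1$ elements is~$\Idc$ of a real vector lattice iff it has the reduction property and countably based differences'' is \emph{equivalent} to the negation of the Continuum Hypothesis.
\end{remark}

\section{Real spectra and $p$-adic spectra}\label{S:Real}

In this section~$D$ is bounded.
To handle products, we use the graded deviation to define exponents.
Suppose that~$D$ carries a discrete graded deviation, and let~$\kk$ be any field.

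For $P\in\Spec D$, let~$W_P$ be the $\QQ$-vector space with one basis vector~$b_C$ for each $\approx_P$-class~$C$.
This time we order it so that the \emph{smallest} class involved determines the sign.
Pick $x_C\in C$ and set $\theta_x(P)=2^{-\nu_P(x,x_C)}b_C$ for $x\in C$.
Thus, for $x,y\in P$,
\[
(x,m)\leq_P(y,n)\quad\text{iff}\quad 2^{-m}\theta_x(P)\geq2^{-n}\theta_y(P).
\]
Write the elements of the group algebra $\kk[W_P]$ as finite sums $\sum c_w\eps^w$.
The \emph{leading coefficient} of a nonzero element is its coefficient at the least exponent that occurs.
Set $R=\kk[X_x\mid x\in D][X_1^{-1}]$, and define a homomorphism $\pi_P\colon R\to\kk[W_P]$ by
\[
\pi_P(X_x)=\begin{cases}\eps^{\theta_x(P)},&\text{if }x\in P,\\ 0,&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{L:lc}
Let $f\in R$.
For every nonzero $c\in\kk$, the set of all~$P$ such that $\pi_P(f)$ has leading coefficient~$c$ belongs to~$D$.
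It is empty for all but finitely many~$c$.
\end{lemma}

\begin{proof}
Multiplying by a power of~$X_1$, we may assume that~$f$ is a polynomial.
Every leading coefficient is a sum of some of the coefficients of~$f$, which proves the last statement.

Let~$F$ consist of~$1$ and the indices of the variables of~$f$.
Fix~$P$, and call a monomial of~$f$ \emph{alive} if all its variables are indexed by elements of~$P$.
Let~$d$ be given by Lemma~\ref{L:Local} for a large~$N$, and let~$Q$ contain~$d$.

The difference between the exponents of two alive monomials is an integer combination of the~$\theta_x$ with $x\in F\cap P$.
Group its terms by $\approx_P$-classes, as in the proof of Proposition~\ref{P:Discrete}.
By Lemma~\ref{L:Local}(1), each group has the same total coefficient at~$Q$ as at~$P$.
By Lemma~\ref{L:Local}(2), for large enough~$N$, the smallest class with a nonzero total coefficient determines the sign at~$Q$.
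Therefore the exponents of the alive monomials compare at~$Q$ exactly as they do at~$P$, equalities included.

Any other monomial either is sent to~$0$ by~$\pi_Q$ or involves some $y\in(F\cap Q)\setminus P$.
In the latter case $\theta_y(Q)>2^N\theta_x(Q)$ for all $x\in F\cap P$.
If $2^N>\deg f$, then the exponent of that monomial exceeds those of all alive monomials.

It follows that if $\pi_P(f)\neq0$, then~$\pi_Q(f)$ has the same leading coefficient.
If $\pi_P(f)=0$ and $Q\cap F=P\cap F$, then $\pi_Q(f)=0$.
So each of our sets is open with patch-open complement, and~\eqref{Eq:patch} applies.
\end{proof}

We shall use two standard facts about the real spectrum of a ring~$R$.
The specializations of a point~$\alpha$ correspond bijectively, through their supports, to the convex prime ideals of the ordered domain $R/\operatorname{supp}\alpha$ (cf. \cite[\S~7.1]{BCR}).
Further, $R$ has a \emph{real closure}, an $R$-algebra~$\rho R$ for which both the natural map $\Sper\rho R\to\Sper R$ and the support map from $\Sper\rho R$ to the Zariski spectrum of~$\rho R$ are homeomorphisms (cf. Schwartz~\cite{Schw}, and \cite[Ch.~13]{DST}).
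Hence every closed subset of~$\Sper R$ is homeomorphic to the real spectrum of a quotient of~$\rho R$.

\begin{proposition}\label{P:RealRep}
Let~$\kk$ be a formally real field.
If~$D$ has a discrete graded deviation, then it is a homomorphic image of~$\Phi(R)$.
If the graded deviation is also proper, then $D\cong\Phi(A)$ for some $\kk$-algebra~$A$.
\end{proposition}

\begin{proof}
Fix a total ordering of~$\kk$, and order $\kk[W_P]$ by the sign of the leading coefficient.
Then~$\pi_P$ defines a point $\alpha_P\in\Sper R$.
By Lemma~\ref{L:lc}, the map $\alpha\colon P\mapsto\alpha_P$ is spectral.
Since $\alpha^{-1}\set{X_x>0}=x$, the induced homomorphism $\Phi(R)\to D$ is surjective and~$\alpha$ is a topological embedding.

Assume properness.
It suffices to prove that the range of~$\alpha$ is closed.
That range is patch-closed, so we need only verify that it is closed under specialization.
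Let~$\beta$ be a specialization of~$\alpha_P$, corresponding to a convex prime ideal~$I$ of~$\pi_P(R)$.
Write~$\theta_x$ for~$\theta_x(P)$, and set
\[
Q=\setm{x\in P}{\eps^{\theta_x}\notin I}.
\]

We claim that~$Q$ is a prime filter.
By (G1) and properness, for $x,y\in P$,
\begin{equation}\label{Eq:preceq}
x\preceq_Py\quad\text{iff}\quad x\leq y\vee c\text{ for some }c\notin P.
\end{equation}
Hence $x\leq y$ implies $x\preceq_Py$.
Moreover, $x\preceq_Py$ implies both $x\preceq_Px\wedge y$ and $x\vee y\preceq_Py$, and the latter relation also holds if $y\in P$ and $x\notin P$.
So every nonempty $\preceq_P$-upper subset of~$P$ is a prime filter.
Now $1\in Q$ because~$X_1$ is invertible.
If $x\in Q$ and $x\preceq_Py$, then $\theta_y\leq N\theta_x$ for some~$N$.
Thus $\eps^{\theta_y}\geq(\eps^{\theta_x})^N\notin I$, and so $y\in Q$.
This proves our claim.

Since $Q\subseteq P$, the point~$\alpha_Q$ is a specialization of~$\alpha_P$.
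Its support contains the same variables~$X_x$ as the support of~$\beta$.
To conclude that $\beta=\alpha_Q$, we show that a convex prime ideal~$I$ of~$\pi_P(R)$ is determined by the elements~$\eps^{\theta_x}$ that it contains.

Let $f\in\pi_P(R)$ be nonzero.
Its least exponent has the form $w=m\theta_1+\sum_xm_x\theta_x$, with $m\in\ZZ$ and nonnegative integers~$m_x$.
If $w\leq N\theta_1$ for some~$N$, then~$|f|$ exceeds the unit $\eps^{(N+1)\theta_1}$, so $f\notin I$.
Otherwise, let~$\theta_x$ be largest subject to $m_x>0$.
Then~$\theta_x$ exceeds all multiples of~$\theta_1$, so $\frac12\theta_x<w<N\theta_x$ for some~$N$.
Hence $f^2<\eps^{\theta_x}$ and $(\eps^{\theta_x})^N<|f|$.
Therefore $f\in I$ iff $\eps^{\theta_x}\in I$.
\end{proof}

By combining Propositions~\ref{P:Basic}, \ref{P:Nec}, and~\ref{P:RealRep} with Theorem~\ref{T:Constr}, we obtain the following.

\begin{theorem}\label{T:Real}
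Let~$\kk$ be an uncountable formally real field and let~$D$ be a bounded distributive lattice such that $\card D<\card\kk$.
\begin{enumerater}
\item $D$ is a homomorphic image of~$\Phi(A)$, for some $\kk$-algebra~$A$, iff it has a split Cevian deviation.
\item If~$D$ is countable, then $D\cong\Phi(A)$, for some $\kk$-algebra~$A$, iff~$D$ has the reduction property.
\end{enumerater}
\end{theorem}

In particular, \emph{the second countable real spectra of $\RR$-algebras are exactly the second countable spectra of Riesz spaces with a strong unit}.

Now fix a prime number~$p$.
The \emph{$p$-adic spectrum} of a ring~$A$ (cf. Robinson~\cite{Rob}, Br\"ocker and Schinke~\cite{BS}) consists of the homomorphisms from~$A$ to $p$-adically closed fields.
Two of them are identified if, for each $n\geq1$, they send the same elements to nonzero $n$th powers.
It is a spectral space, and its lattice $\Phi_p(A)$ of compact open subsets is generated by the sets
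\[
U_n(a)=\set{a\text{ is a nonzero }n\text{th power}}\qquad(a\in A,\ n\geq1).
\]
Here the discreteness of the valuation plays the role that counting played in Section~\ref{S:Nec}.

\begin{theorem}\label{T:padic}
A bounded distributive lattice, of any cardinality, is a homomorphic image of some~$\Phi_p(A)$ iff it has a split Cevian deviation.
\end{theorem}

\begin{proof}
Let~$D$ have a split Cevian deviation, thus a discrete graded deviation, and take $\kk=\QQ$ above.
Since~$W_P$ is divisible, the Hahn series field $\QQ_p((\eps^{W_P}))$ is $p$-adically closed.
A nonzero element of that field is an $n$th power iff its leading coefficient is an $n$th power in~$\QQ_p$.
By Lemma~\ref{L:lc}, the homomorphisms~$\pi_P$ thus define a spectral map from~$\Spec D$ to the $p$-adic spectrum of~$R$.
The preimage of $U_1(X_x)$ is~$x$, so~$D$ is a homomorphic image of $\Phi_p(R)$.

For the converse, by Proposition~\ref{P:Basic}(4), it suffices to consider $D=\Phi_p(A)$.
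Write~$|a|$ for the valuation of~$a$ at a given point, in multiplicative notation.
The following sets belong to~$D$.
\begin{itemize}
\item The set $\set{a\neq0,\ |a|\geq|b|}$. By Hensel's Lemma it equals $U_r(a^r+pb^r)$, for any prime $r\neq p$.
\item The set $\set{|a|>|b|}$. It equals $\set{pa\neq0,\ |pa|\geq|b|}$.
\item The set $\set{b\neq0}\setminus U_m(b)$. It is a finite union of sets $U_m(cb)$ with $c\in\ZZ$.
\end{itemize}
Let~$g_{n,a}$ be the function equal to~$|a|$ on~$U_n(a)$ and to~$0$ elsewhere.
It follows that for any two functions~$g$ and~$g'$ of that form, the sets $\set{g>g'}$ and $\set{g\geq g',\ g>0}$ belong to~$D$.
This extends to finite maxima of finite minima of such functions.

Every $x\in D$ is a finite union of finite intersections of sets~$U_n(a)$.
The corresponding maximum of minima~$g_x$ is nonzero exactly on~$x$.
Then $x\sd y=\set{g_x>g_y}$ is a Cevian deviation, and $\set{g_y\geq g_x,\ g_y>0}$ is the complement of $x\sd y$ in $[0,x\vee y]$.
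\end{proof}

\section{A counterexample of cardinality~$\aleph_2$}\label{S:CX}

We now show that the Cevian condition in Theorems~\ref{T:VL}(1), \ref{T:Real}(1), and~\ref{T:padic} is stronger than the reduction property.
The example is a condensate in the sense of Gillibert and Wehrung~\cite{Larder}.
The idea of twisting one edge of a triangle by a scalar comes from Wehrung~\cite{Ceva}.
His lattice does not have the reduction property, so we need different building blocks and a different final argument.

\begin{theorem}\label{T:CX}
There is a distributive lattice with zero, of cardinality~$\aleph_2$, with the reduction property and countably based differences, but without any Cevian deviation.
\end{theorem}

\begin{proof}
Set $Z=\set{0}\cup\setm{2^n}{n\in\ZZ}$.
For a finite set $u\subseteq\omega_2$, let~$E_u$ be the real vector lattice of functions on~$Z^u$ generated by the coordinates~$t_\alpha$, for $\alpha\in u$.
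The identities
\[
\bigl((t_\alpha-2^nt_\beta)\wedge(2^{n+1}t_\beta-t_\alpha)\bigr)^+=0
\]
hold in~$E_u$.
So in a totally ordered quotient of~$E_u$, the ratio of any two nonzero generators is a power of~$2$, infinite, or infinitesimal.
These ratios and the set of vanishing generators determine the quotient.
Thus~$E_u$ has countably many prime ideals, and $\Idc E_u$ is countable (cf. the proof of Corollary~\ref{C:CountSpec}).
By Corollary~\ref{C:Riesz}, $\Idc E_u$ has the reduction property.

Set $L_u=\Idc E_u$ if $\card u\leq2$, and $L_u=\Idc(E_u\times E_u)$ if $\card u=3$.
For $u\subsetneq w$ with $\card w\leq3$, let $\eps_u^w\colon L_u\to L_w$ be induced by $t_\alpha\mapsto t_\alpha$ on each factor, with one exception.
If $w=\set{\alpha<\beta<\gamma}$ and $u=\set{\alpha,\gamma}$, we use
\[
t_\alpha\mapsto(2t_\alpha,\tfrac12t_\alpha),\qquad t_\gamma\mapsto(t_\gamma,t_\gamma).
\]
Let~$\eps_w^w$ be the identity.
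Since $(2t_\alpha,\frac12t_\alpha)$ and $(t_\alpha,t_\alpha)$ generate the same ideal, the maps~$\eps_u^w$ form a commutative diagram.

Say that a finite set $J\subseteq\omega_2$ \emph{supports} a family $d\in\prod_{\card w\leq3}L_w$ if
\[
d_w=\eps_{w\cap J}^w(d_{w\cap J})\quad\text{for all }w.
\]
The families supported by~$J$ form a lattice $D_J\cong\prod_{w\subseteq J}L_w$.
The directed union~$D$ of all the~$D_J$ has cardinality~$\aleph_2$ and has the reduction property.

Let $a,b\in D_J$.
For $w\subseteq J$, pick positive generators~$f_w$ of~$a_w$ and~$g_w$ of~$b_w$.
Let $c^n\in D_J$ have the components $\seq{(f_w-2^ng_w)^+}$; so $c^n\in a\ominus b$.
Now let $c\in a\ominus b$ be supported by $J'\supseteq J$.
Each~$\eps_u^w$ is induced by a homomorphism of vector lattices, so for every $w\subseteq J'$ we get $c^n_w\leq c_w$ for all large enough~$n$.
Thus $c^n\leq c$ for some~$n$.
Therefore~$D$ has countably based differences.

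Suppose that~$\sd$ is a Cevian deviation on~$D$.
Let~$a_\alpha$ be the family supported by~$\set{\alpha}$ whose $\set{\alpha}$-component is~$\seq{t_\alpha}$.
For each pair $\set{i,j}$, pick a common support of $a_i\sd a_j$ and $a_j\sd a_i$ that contains~$i$ and~$j$.
By Kuratowski's Free Set Theorem~\cite{Kur}, there is a three-element set $w\subseteq\omega_2$ that meets the support chosen for each of its pairs in that pair only.
Hence, for distinct $i,j\in w$,
\[
(a_i\sd a_j)_w=\eps_{\set{i,j}}^w\seq{g_{ij}},\quad\text{where }
\seq{g_{ij}}=(a_i\sd a_j)_{\set{i,j}}\text{ and }g_{ij}\geq0.
\]
Let~$N_{ij}$ be the set of all integers~$n$ such that~$g_{ij}$ vanishes at $(t_i,t_j)=(2^n,1)$.
Since $t_i\leq\lambda(t_j+g_{ij})$ for some~$\lambda$, the set~$N_{ij}$ is bounded above.
Since $g_{ij}\wedge g_{ji}=0$, we get $N_{ij}\cup(-N_{ji})=\ZZ$.
Therefore~$N_{ij}$ has a largest element~$m_{ij}$, and
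\begin{equation}\label{Eq:two}
m_{ij}+m_{ji}\geq-1.
\end{equation}

Let $(i,j,l)$ be any enumeration of~$w$.
Owing to the twist, one of the two copies of~$Z^w$ contains a point at which $g_{ij}$, $g_{jl}$, and~$g_{il}$ get evaluated at the respective ratios
\[
2^{m_{ij}},\qquad2^{m_{jl}},\qquad2^{m_{ij}+m_{jl}+1}.
\]
The first two functions vanish there.
By the Cevian inequality, so does the third, whence
\begin{equation}\label{Eq:three}
m_{il}\geq m_{ij}+m_{jl}+1.
\end{equation}
Denote by~$m$ the sum of all six~$m_{ij}$.
Adding the six instances of~\eqref{Eq:three} yields $m\geq2m+6$, that is, $m\leq-6$.
However, \eqref{Eq:two} yields $m\geq-3$, a contradiction.
\end{proof}

The lattice of Theorem~\ref{T:CX} is a homomorphic image of no~$\Idc E$, over any field, because homomorphic images of lattices~$\Idc E$ always have a Cevian deviation~\cite{Ceva}.
Adding a new top element gives a bounded example.
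Hence the bound~$\aleph_1$ is optimal in both Theorem~\ref{T:Constr} and Theorem~\ref{T:VL}(2).

Three questions remain open.

\begin{problem}
Let $\aleph_2\leq\card D<2^{\aleph_0}$.
If~$D$ has a proper split graded deviation, is it the lattice of principal ideals of a real vector lattice?
\end{problem}

The condition is necessary by Proposition~\ref{P:Nec}(2).
By Proposition~\ref{P:Discrete}, it becomes sufficient if ``split'' is replaced by ``discrete''.

\begin{problem}
Does Theorem~\ref{T:VL}(2) extend to all uncountable totally ordered fields of countable cofinality?
\end{problem}

\begin{problem}
Is every countable bounded distributive lattice with the reduction property isomorphic to some~$\Phi_p(A)$?
\end{problem}

By Theorems~\ref{T:Constr} and~\ref{T:padic}, every such lattice is at least a homomorphic image of some~$\Phi_p(A)$.

\begin{thebibliography}{99}

\bibitem{BCR}
J. Bochnak, M. Coste, and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, Berlin, 1998.

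\bibitem{BS}
L. Br\"ocker and J.-H. Schinke, \emph{On the $L$-adic spectrum}, Schriftenreihe Math. Inst. Univ. M\"unster, Ser.~2, vol.~40, 1986.

\bibitem{CGL}
R. Cignoli, D. Gluschankof, and F. Lucas, \emph{Prime spectra of lattice-ordered abelian groups}, J. Pure Appl. Algebra \textbf{136} (1999), 217--229.

\bibitem{DST}
M. Dickmann, N. Schwartz, and M. Tressl, \emph{Spectral Spaces}, Cambridge University Press, 2019.

\bibitem{Larder}
P. Gillibert and F. Wehrung, \emph{From Objects to Diagrams for Ranges of Functors}, Lecture Notes in Math., vol.~2029, Springer, 2011.

\bibitem{IMM}
W. Iberkleid, J. Mart\'{\i}nez, and W.\,Wm. McGovern, \emph{Conrad frames}, Topology Appl. \textbf{158} (2011), 1875--1887.

\bibitem{Kur}
C. Kuratowski, \emph{Sur une caract\'erisation des alephs}, Fund. Math. \textbf{38} (1951), 14--17.

\bibitem{MFT}
G. Mart\'{\i}nez-Fern\'andez and P. Tradacete, \emph{Free products of vector lattices}, arXiv:2611.24528.

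\bibitem{Mund}
D. Mundici, \emph{Advanced {\L}ukasiewicz Calculus and MV-algebras}, Springer, 2011.

\bibitem{Plo}
M. Plo\v{s}\v{c}ica, \emph{Cevian properties in ideal lattices of Abelian $\ell$-groups}, Forum Math. \textbf{33} (2021), 1651--1658.

\bibitem{MV2}
M. Plo\v{s}\v{c}ica and F. Wehrung, \emph{Spectral subspaces of spectra of Abelian lattice-ordered groups in size aleph one}, arXiv:2206.11099.

\bibitem{MV3}
\bysame, \emph{A solution to the MV-spectrum Problem in size aleph one}, arXiv:2303.18137.

\bibitem{MonCev}
\bysame, \emph{Monotone-Cevian and finitely separable lattices}, arXiv:2310.07733.

\bibitem{Rob}
E. Robinson, \emph{The $p$-adic spectrum}, J. Pure Appl. Algebra \textbf{40} (1986), 281--296.

\bibitem{Schw}
N. Schwartz, \emph{The basic theory of real closed spaces}, Mem. Amer. Math. Soc. \textbf{77} (1989), no.~397.

\bibitem{MV1}
F. Wehrung, \emph{Spectral spaces of countable Abelian lattice-ordered groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2133--2158.

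\bibitem{Ceva}
\bysame, \emph{Cevian operations on distributive lattices}, J. Pure Appl. Algebra \textbf{224} (2020), 106202.

\bibitem{NonElt}
\bysame, \emph{From non-commutative diagrams to anti-elementary classes}, J. Math. Log. \textbf{21} (2021), 2150011.

\bibitem{RAlg}
\bysame, \emph{Real spectra and $\ell$-spectra of algebras and vector lattices over countable fields}, J. Pure Appl. Algebra \textbf{226} (2022), 106861.

\end{thebibliography}

\end{document}
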